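\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cS}{\mathcal S}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{\bf Cartesian squares and generic extensions\\
with the del Junco--Rudolph property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ryzhikov's theorem that if an automorphism has no
nontrivial pairwise independent self-joinings, then neither does its generic
extension. The proof uses only compactness and the Rokhlin--Halmos lemma.
The same method shows that the odd versions of this property also pass to
generic extensions, which answers a question of Ryzhikov.

Bibliography: 14 titles.

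\medskip
Key words and phrases: \emph{pairwise independent self-joinings, generic
extensions, Cartesian square, odd JR-property.}
\end{abstract}

\section{Introduction}

Let $(X,\mu)$ be a standard nonatomic probability space, which we identify
with $[0,1]$ with Lebesgue measure. Put $Z=X\times X$ and
$\lambda=\mu\otimes\mu$. The automorphism group $\Aut(\lambda)$ of
$(Z,\lambda)$ carries the Halmos metric, in which $T_j\to T$ if and only if
\[
\lambda(T_jA\sd TA)\to0\quad\text{for every measurable }A\subset Z.
\]
An \emph{extension} of an automorphism $S$ of $(X,\mu)$ is a skew product
\[
R(x,y)=(Sx,R_xy),
\]
where $\{R_x\}$ is a measurable family of automorphisms of $(X,\mu)$. The
extensions of $S$ form a closed subset $\Ext(S)$ of $\Aut(\lambda)$. A property
is \emph{generic} in $\Ext(S)$ if it holds on a dense $G_\delta$-set. It is
\emph{stable} if it is generic in $\Ext(S)$ whenever $S$ has it.

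Glasner and Weiss \cite{GW} proved that a generic extension of an ergodic
automorphism is relatively weakly mixing. Glasner, Thouvenot and Weiss
\cite{GTW} established the stability of the Bernoulli and $K$ properties, and
Ryzhikov \cite{R23b} that of mixing and of singular spectrum.

This note concerns a property introduced by del Junco and Rudolph \cite{JR}.
A \emph{self-joining of order $n$} of $S$ is a probability measure on $X^n$
which is invariant under $S\times\dots\times S$ and has all one-dimensional
marginals equal to $\mu$. It is \emph{pairwise independent} if all its
two-dimensional marginals equal $\mu\otimes\mu$. The automorphism $S$ has the
\emph{JR-property} (also called PID) if every pairwise independent
self-joining of $S$, of any order $n\ge3$, is the product measure $\mu^n$.
This is an isomorphism invariant. Its stability is the main theorem of
Ryzhikov's paper \cite{R23a}. We prove it in the following form.

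\begin{theorem}\label{main}
If $S$ has the JR-property, then the extensions of $S$ with the JR-property
form a dense $G_\delta$-set in $\Ext(S)$.
\end{theorem}

The proof in \cite{R23a} reduces to joinings of order four by King's theorem
\cite{K}, disintegrates them over the base, and controls the conditional
measures by a theorem on independent factors \cite{R93}. It then constructs a
generic set of cocycles that combine local rigidity with relative mixing,
using \cite{GW}. That argument gives information about the generic cocycle
which ours does not.

Theorem \ref{main} itself needs none of these tools. It follows from three
facts: the square $S\times S$ is an extension of $S$ with the JR-property
(\S2), the JR-property defines a $G_\delta$-set (\S3), and the isomorphic
copies of any one extension are dense in $\Ext(S)$ (\S4). The only result of
ergodic theory that we quote for this is the Rokhlin--Halmos lemma.
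Section 5, which is not needed for Theorem \ref{main}, treats the odd
JR-property.

The scheme, a $G_\delta$-condition together with one dense conjugacy class, is
that of Halmos \cite{Ha}. It was applied to extensions in \cite{GW} and
\cite{R23b}, and in \cite[\S2]{R23b} the square $S\times S$ already serves as
the example for weak mixing. The compactness argument of \S3 adapts the proof
given by Glasner and Weiss \cite[\S1]{GW24} that disjointness is a
$G_\delta$-condition, a fact that goes back to del Junco \cite{dJ}. Our
contribution is the observation that this argument applies to pairwise
independent joinings, so that the JR-property fits the classical scheme.

\section{The del Junco--Rudolph property}

Following the notation of \cite{R23a}, for $n>m\ge2$ we write
$S\in\cS(m,n)$ if $\mu^n$ is the only self-joining of $S$ of order $n$ whose
$m$-dimensional marginals all equal $\mu^m$. Thus the automorphisms with the
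JR-property form the class $\bigcap_{n\ge3}\cS(2,n)$. The same definitions
apply on $(Z,\lambda)$.

These classes arose in connection with Rokhlin's multiple mixing problem,
since a mixing automorphism with the JR-property is mixing of all orders
\cite{JR}. (A solution of Rokhlin's problem has been announced in \cite{O}.)
King \cite{K} showed that $\cS(2,4)$ already implies the JR-property, and
Host \cite{Ho} proved that every weakly mixing automorphism with singular
spectrum has it. For Theorem \ref{main} we need only two elementary and
known facts. The second is the easiest case of the product theorem of
\cite{JR}.

\begin{lemma}\label{erg}
If $S\in\cS(m,n)$ for some $n>m\ge2$, then $S$ is ergodic.
\end{lemma}

\begin{proof}
Suppose that $A$ is invariant and $0<\mu(A)<1$. Put $f=\mathbf 1_A-\mu(A)$.
The function $1+f(x_1)\cdots f(x_n)$ is positive, invariant and nonconstant,
and its integral in any one variable equals $1$. It is therefore the density,
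with respect to $\mu^n$, of a self-joining other than $\mu^n$ whose
$m$-dimensional marginals equal $\mu^m$.
\end{proof}

\begin{lemma}\label{square}
If $S$ has the JR-property, then so does $S\times S$.
\end{lemma}

\begin{proof}
Let $\nu$ be a pairwise independent self-joining of $S\times S$ on
$Z^n=X^{2n}$, with coordinates $x_1,y_1,\dots,x_n,y_n$. For $i\ne j$ the
quadruple $(x_i,y_i,x_j,y_j)$ has distribution $\lambda\otimes\lambda=\mu^4$.
So any two of the $2n$ coordinates are independent, and $\nu$ is a pairwise
independent self-joining of $S$ of order $2n$. Hence
$\nu=\mu^{2n}=\lambda^n$.
\end{proof}

\section{The JR-property defines a $G_\delta$-set}

\begin{theorem}\label{gdelta}
For $n>m\ge2$ the automorphisms of class $\cS(m,n)$ form a $G_\delta$-set in
$\Aut(\lambda)$. Consequently, so do the automorphisms with the JR-property.
\end{theorem}

\begin{proof}
Let $M$ be the set of Borel probability measures on the compact space $Z^n$
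whose $m$-dimensional marginals all equal $\lambda^m$. It is weak$^*$ closed,
and hence compact and metrizable. Fix a metric $\dist$ on it. Every
$\nu\in M$ has one-dimensional marginals $\lambda$, so for Borel sets
$A_i,B_i\subset Z$ we have
\begin{equation}\label{lip}
|\nu(A_1\times\dots\times A_n)-\nu(B_1\times\dots\times B_n)|
\le\sum_{i=1}^n\lambda(A_i\sd B_i).
\end{equation}
The function $\nu\mapsto\nu(A_1\times\dots\times A_n)$ is continuous on $M$.
Indeed, if each $A_i$ is a finite union of rectangles, this holds because the
boundary of $A_1\times\dots\times A_n$ is null for every $\nu\in M$. In
general the function is, by \eqref{lip}, a uniform limit of functions of this
special kind.

Let $F_k$ be the set of $T\in\Aut(\lambda)$ that have a self-joining
$\nu\in M$ with $\dist(\nu,\lambda^n)\ge1/k$. The complement of $\cS(m,n)$ is
$\bigcup_kF_k$, so it suffices to show that each $F_k$ is closed.

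Let $T_j\in F_k$ and $T_j\to T$, and let $\nu_j$ be corresponding
self-joinings. Passing to a subsequence, we may assume that
$\nu_j\to\nu\in M$. Then $\dist(\nu,\lambda^n)\ge1/k$. The invariance of
$\nu_j$ and \eqref{lip} give
\begin{align*}
\Bigl|\nu_j\Bigl(\prod_iA_i\Bigr)-\nu_j\Bigl(\prod_iTA_i\Bigr)\Bigr|
&=\Bigl|\nu_j\Bigl(\prod_iT_jA_i\Bigr)-\nu_j\Bigl(\prod_iTA_i\Bigr)\Bigr|\\
&\le\sum_i\lambda(T_jA_i\sd TA_i)\longrightarrow0.
\end{align*}
By the continuity proved above, $\nu(\prod_iA_i)=\nu(\prod_iTA_i)$ for all
Borel $A_i$. Thus $\nu$ is a self-joining of $T$, and $T\in F_k$.
\end{proof}

\section{Generic extensions have the JR-property}

We use the Rokhlin--Halmos lemma \cite{Ha} in the following form. \emph{If
$S$ is an ergodic automorphism of $(X,\mu)$, then for every $h\ge2$ there is
a measurable set $B$ such that $B,SB,\dots,S^{h-1}B$ are disjoint and their
union has measure greater than $1-1/h$.}

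The next lemma is the known relative form of Halmos's conjugacy lemma
(see \cite{GW} and \cite[\S2]{R23b}). We include its proof.

\begin{lemma}\label{dense}
Let $S$ be ergodic and $P\in\Ext(S)$. Then the extensions isomorphic to $P$
are dense in $\Ext(S)$.
\end{lemma}

\begin{proof}
Fix $R\in\Ext(S)$ and $h\ge2$. Take $B$ as above and put $C_k=S^kB\times X$.
Both $P$ and $R$ map $C_k$ onto $C_{k+1}$. Define
\[
J=P^kR^{-k}\ \text{ on }C_k\quad(0\le k<h),\qquad
J=\mathrm{Id}\ \text{ elsewhere}.
\]
Then $J$ is a skew product over the identity, so $P_h=J^{-1}PJ$ belongs to
$\Ext(S)$. On $C_k$ with $0\le k\le h-2$ we have
\[
JR=P^{k+1}R^{-(k+1)}R=PP^kR^{-k}=PJ.
\]
Hence $P_h=R$ outside a set of measure less than $2/h$. It follows that
$\lambda(P_hA\sd RA)\le4/h$ for every measurable $A$, so $P_h\to R$ as
$h\to\infty$.
\end{proof}

\noindent\textbf{Completion of the proof of Theorem \ref{main}.}
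By Theorem \ref{gdelta}, the extensions with the JR-property form a
$G_\delta$-set in $\Ext(S)$. By Lemma \ref{square}, this set contains
$S\times S$, and with it every extension isomorphic to $S\times S$. Since $S$
is ergodic by Lemma \ref{erg}, these extensions are dense by
Lemma \ref{dense}. \qed

\section{The odd JR-property and extensions}

The properties $\cS(2l,2l+1)$ are called \emph{odd}. For actions of some
noncommutative groups they are strictly weaker than the JR-property
\cite{R96}. At the end of \S4 of \cite{R23a}, Ryzhikov notes that no
automorphism showing this difference has been found, and leaves open whether
the odd property passes to generic extensions. It does.

\begin{theorem}\label{odd}
Let $n>m\ge2$ and $S\in\cS(m,n)$. Then the extensions of class $\cS(m,n)$
form a dense $G_\delta$-set in $\Ext(S)$.
\end{theorem}

Lemma \ref{square} doubles the order of the joining, so here we replace
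$S\times S$ by $S\times T$, where $T$ is any automorphism of $(X,\mu)$ with
the JR-property. Such $T$ exist by Host's theorem stated in \S2, since a
generic automorphism is weakly mixing and has singular spectrum
(see \cite[\S1]{R24}). We also need the following result of Ryzhikov
\cite[\S3]{R93}, which extends one of King \cite{K}. We recall a proof, which
rests on King's use of the implication $KK^*=0\Rightarrow K=0$.

\begin{lemma}\label{three}
Let $T$ have the JR-property, and let $U$ and $V$ be automorphisms of standard
probability spaces $(\Omega,\alpha)$ and $(\Omega',\beta)$. Then every
pairwise independent joining $\eta$ of $T,U,V$ equals
$\mu\otimes\alpha\otimes\beta$.
\end{lemma}

\begin{proof}
Disintegrate $\eta$ over its marginal $\alpha\otimes\beta$ into measures
$\eta_{u,v}$ on $X$. By invariance and pairwise independence, almost
everywhere
\begin{equation}\label{cond}
T_*\eta_{u,v}=\eta_{Uu,Vv},\qquad
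\int\eta_{u,v}\,d\alpha(u)=\mu,\qquad
\int\eta_{u,v}\,d\beta(v)=\mu .
\end{equation}
Consider the measure on $X^4$ given by
\[
\nu=\int\eta_{u,v}\otimes\eta_{u,v'}\otimes\eta_{u',v}\otimes\eta_{u',v'}\;
d\alpha(u)\,d\alpha(u')\,d\beta(v)\,d\beta(v').
\]
By \eqref{cond} it is a self-joining of $T$. Of any two factors in the
integrand, each contains a variable absent from the other. Integrating in
these variables and using \eqref{cond}, we see that $\nu$ is pairwise
independent. Hence $\nu=\mu^4$.

Fix a Borel set $A\subset X$ and put $K(u,v)=\eta_{u,v}(A)-\mu(A)$.
Integrating $(\mathbf 1_A-\mu(A))^{\otimes4}$ against $\nu=\mu^4$ gives
\[
\iint\Bigl(\int K(u,v)K(u',v)\,d\beta(v)\Bigr)^2d\alpha(u)\,d\alpha(u')=0.
\]
So the integral operator with kernel $K$ satisfies $KK^*=0$, and $K=0$ almost
everywhere. As $A$ is arbitrary, $\eta=\mu\otimes\alpha\otimes\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
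By Lemma \ref{erg}, Theorem \ref{gdelta} and Lemma \ref{dense}, it is enough
to show that $S\times T\in\cS(m,n)$. Let $\nu$ be a self-joining of
$S\times T$ of order $n$ whose $m$-dimensional marginals equal $\lambda^m$.
List its coordinates as
\[
(w_1,\dots,w_{2n})=(x_1,\dots,x_n,y_1,\dots,y_n).
\]
As in Lemma \ref{square}, they are pairwise independent. The first $n$ are
jointly independent, because $S\in\cS(m,n)$.

We add the remaining coordinates one at a time, as in \cite[\S2]{R23a}.
Suppose that $w_1,\dots,w_r$ are jointly independent, where $n\le r<2n$. The
coordinate $w_{r+1}$ carries a copy of $T$ and is independent of $w_1$. If it
is independent of $(w_1,\dots,w_s)$ for some $s<r$, then the three factors
\[
w_{r+1},\qquad(w_1,\dots,w_s),\qquad w_{s+1}
\]
are pairwise independent. By Lemma \ref{three}, $w_{r+1}$ is then independent
of $(w_1,\dots,w_{s+1})$. Induction on $s$ shows that $w_1,\dots,w_{r+1}$ are
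jointly independent, and induction on $r$ gives $\nu=\lambda^n$.
\end{proof}

\end{document}
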